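# Tight Inapproximability of the Co-lexicographic Width of Finite Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

An automaton whose states can be sorted according to the strings that reach them can be stored compactly and searched quickly. Wheeler automata [Gagie et al., TCS'17] admit a total order of this kind. Arbitrary nondeterministic automata (NFAs) admit partial *co-lex orders* [Cotumaccio, Prezza, SODA'21], and the cost of encoding, indexing and determinizing them is governed by the smallest width of such an order. Deciding whether this width is 1 is NP-complete. Cotumaccio and Prezza asked for the complexity of finding an order of provably small width, and of recognizing NFAs of width at most $p$ for a fixed $p$.

In this paper, we answer both questions. For every $\varepsilon>0$, it is NP-hard to distinguish $n$-state NFAs of width 1 from those of width at least $n^{1-\varepsilon}$. If at most two equally labeled transitions leave each state, then width 1 is known to be recognizable in polynomial time. We show that in this class it is still NP-hard to distinguish width 2 from any larger constant, and width $n^{\varepsilon}$ from width $n^{1-\varepsilon}$. The latter gap holds even over a one-letter alphabet. We also classify the recognition problem for every fixed width and every fixed degree of nondeterminism.

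## 1 Introduction

We consider the problem of sorting the states of a nondeterministic finite automaton as completely as possible. The motivation comes from compressed indexing. Gagie, Manzini and Sirén [10] observed that many indexes for strings, trees and de Bruijn graphs rest on one property: the states have a total order that agrees with the incoming labels and is preserved along equally labeled transitions. Automata with this property are called *Wheeler*.

Cotumaccio and Prezza [9] (see also [8]) extended the theory to all automata by allowing the order to be partial. Suppose that an $n$-state NFA over an alphabet of size $\sigma$ has such a co-lexicographic (co-lex) order of width $p$. Then it can be stored in $O(1+\log\sigma+\log p)$ bits per transition, searched in $\tilde O(p^2)$ time per pattern character, and determinized with fewer than $2^pn$ states. The encoding and the index are built from a partition of the order into chains, so one has to *find* an order of small width.

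For deterministic automata (DFAs), an optimal order can be computed in polynomial time [9], and in fact in near-linear time [5]. For NFAs, research has concentrated on width 1. Call an automaton a *$d$-NFA* if at most $d$ transitions with the same label leave each state. Alanko et al. [1] recognize Wheeler 2-NFAs in polynomial time. Gibney and Thankachan [11] proved the problem NP-complete for $d\ge5$, and Hashimoto [12] recently extended this to $d\ge3$.

These results exclude only approximation ratios below 2. (The inapproximability results of [11] concern a different objective, the number of transitions to be deleted.) An algorithm that finds an order of width $2p$, or $p\log n$, would serve the index almost as well as an exact one. Cotumaccio and Prezza [9, Sec. 1.1] left open the complexity of finding an order of provably small width, and that of recognizing NFAs of width at most $p$ for fixed $p>1$.

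### 1.1 Our results

We show that the trivial approximation ratio $n$ is essentially optimal. All the automata we construct are acyclic and use at most two letters.

Our first result (Theorem 9) is that it is NP-hard to distinguish Wheeler 3-NFAs from 3-NFAs of width at least $n^{1-\varepsilon}$. Hence, unless P = NP, no polynomial-time algorithm finds an order of width below $n^{1-\varepsilon}$, even when a total order is promised to exist. The main tool is an *amplifier*, which turns an incomparable pair of states into a large antichain and a comparable pair into a chain.

For 2-NFAs such a gap would imply P = NP by [1], and a different construction is needed. We nest $k$ amplifiers so that their effects multiply, and we let a linear equation control each of them. This yields gaps of 2 versus any constant, and of $n^\varepsilon$ versus $n^{1-\varepsilon}$ (Theorem 14). It follows that deciding whether a $d$-NFA has width at most $p$ is NP-complete for all fixed $d$ and $p$, apart from the known polynomial cases $d=1$ and $(d,p)=(2,1)$ (Corollary 15). Finally, we transfer the second gap to one-letter alphabets (Theorem 17).

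The results concern the width of the given automaton, not of its language. Polynomial-time indexing methods exist that first merge states and then sort the quotient [7, 6]. Our results show that, without such a modification of the input, not even approximate optimality is attainable.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$, and logarithms are in base 2. The *co-lex order* on strings compares them from right to left, a proper suffix being smaller than the whole string. In a partial order, $x\parallel y$ means that $x$ and $y$ are incomparable. For sets, $X\le Y$ means that $x\le y$ for all $x\in X$ and $y\in Y$. The *width* of a partial order is the maximum size of an antichain.

As in [9], an NFA has one initial state $s$, which has no incoming transitions and from which every state is reachable. All transitions entering a state $u$ carry the same label $\lambda(u)$. We set $\lambda(s)=\#$, a symbol smaller than every letter. In our constructions every state is final. The number of states is denoted by $n$.

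**Definition 1 ([9]).** A *co-lex order* of an NFA $\mathcal A$ is a partial order on its states satisfying:

1. (Axiom 1) If $\lambda(u)<\lambda(v)$, then $u<v$.
2. (Axiom 2) If $u<v$, $\lambda(u)=\lambda(v)$, and there are transitions from $u'$ to $u$ and from $v'$ to $v$, then $u'\le v'$.

The minimum width of a co-lex order of $\mathcal A$ is denoted by $\mathrm{width}(\mathcal A)$. The automaton is *Wheeler* if $\mathrm{width}(\mathcal A)=1$.

In [8], Axiom 1 is weakened to "$u<v$ implies $\lambda(u)\le\lambda(v)$". The orders we construct satisfy the stronger axiom, and our lower bounds use only Axiom 2. Our hardness results therefore hold under both definitions.

We reduce from two problems. In *monotone NAE-3SAT*, the input is a list of triples of distinct Boolean variables, and one asks for an assignment under which no triple is constant. This problem is NP-complete [13].

An instance of *Label Cover* with $R$ labels is a bipartite graph $(U,W,E)$ with a map $\pi_e:[R]\to[R]$ for each edge $e$. A labeling $\ell:U\cup W\to[R]$ satisfies the edge $e=(u,w)$ if $\pi_e(\ell(u))=\ell(w)$.

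**Theorem 2 ([2, 14]).** For every $\eta>0$ there is an integer $R$ such that it is NP-hard to distinguish instances of Label Cover with $R$ labels in which some labeling satisfies all edges from those in which every labeling satisfies at most an $\eta$ fraction of the edges.

## 3 A characterization of the width of tree-like NFAs

In this section, we introduce a class of automata whose width is determined by a set of independent local choices. We then describe the components from which our reductions are assembled.

### 3.1 Cell trees and choices

**Definition 3.** A *cell tree* is a finite rooted tree whose nodes, called *cells*, are pairwise disjoint nonempty finite sets. The root has one element. Every element $x$ of any other cell has a nonempty set $\mathrm{pred}(x)$ of *predecessors*, contained in the parent cell. The cell tree has *degree* at most $d$ if no element is a predecessor of more than $d$ elements of one cell.

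Distinct elements of a cell are *twins* if each has exactly one predecessor and this predecessor is the same. A *choice* assigns a linear order to every maximal set of twins.

A choice determines a relation $<$ on every cell, from the root downwards. Twins are compared as the choice prescribes. For distinct elements $x,y$ that are not twins, we set
$$x<y\iff \mathrm{pred}(x)\le\mathrm{pred}(y).$$

**Observation 4.** Fix a choice, and let $x,y$ be distinct elements of a cell.

1. The relation $<$ is a strict partial order on the cell.
2. If every predecessor of $x$ is smaller than every predecessor of $y$, then $x<y$. If some predecessor of $x$ is incomparable with some predecessor of $y$, then $x\parallel y$.
3. Suppose that $\mathrm{pred}(x)=\{u,v\}$ and $\mathrm{pred}(y)=\{v,w\}$, with $u,v,w$ distinct. Then $x$ and $y$ are comparable if and only if $u<v<w$ or $w<v<u$.

*Proof.*

1. Assume the claim for the parent cell, and write $x\preceq y$ for $\mathrm{pred}(x)\le\mathrm{pred}(y)$. This relation is transitive, because predecessor sets are nonempty. Two distinct elements are related in both directions exactly when they are twins. Let $x<y<z$, so that $x\preceq y\preceq z$. If also $z\preceq x$, then all three lie in one set of twins, where $<$ is a linear order. Otherwise $x$ and $z$ are distinct and are not twins. In both cases $x<z$.
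2. In either situation $x$ and $y$ are not twins, and the definition applies.
3. The condition $\{u,v\}\le\{v,w\}$ is equivalent to $u<v<w$, and symmetrically for the other direction. ∎

The *width of a choice* is the largest width of a cell under it. For a cell tree $\mathcal T$, we let $\mathrm{width}(\mathcal T)$ be the smallest width of a choice.

To *copy* an element $x$ into a child cell means to place there an element whose only predecessor is $x$. We give the copy the same name. By Observation 4.2, copies of distinct elements compare exactly as the originals do. An element is *carried* along a path of cells if it is copied at every step.

### 3.2 From cell trees to automata

**Lemma 5.** Let $\mathcal T$ be a cell tree of degree at most $d$, with $K$ cells of size at most $S$. One can build in polynomial time an acyclic $d$-NFA $\mathcal A$ over $\{a,b\}$ with $\mathrm{width}(\mathcal A)=\mathrm{width}(\mathcal T)$. Its states include all elements of $\mathcal T$ and number at most $2KS$. If $\mathcal T$ is a path, then $\mathcal A$ uses only one letter.

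*Proof.* For each cell $C$ with children $D_1,\dots,D_r$, form a path $C=C^1,C^2,\dots,C^r$ along which all of $C$ is carried, and label its edges $a$. Make $D_i$ a child of $C^i$, by an edge labeled $b$. The new cells have no twins and inherit the order of $C$, so the choices and their widths are unchanged. There are now at most $2K$ cells.

The states of $\mathcal A$ are the elements of the cells. Each element receives a transition from each of its predecessors, labeled like the tree edge that enters its cell. Let $\alpha_C$ be the string labeling the path from the root to $C$. Distinct cells have distinct strings.

Given a choice, order each cell by $<$, and put all of $C$ below all of $D$ whenever $\alpha_C$ precedes $\alpha_D$ in co-lex order. Axiom 1 is clear. Within a cell, Axiom 2 holds by the definition of $<$. If $\alpha_C$ precedes $\alpha_D$ and the two strings end in the same letter, then the string of the parent of $C$ precedes that of the parent of $D$. So Axiom 2 also holds between cells. Every antichain lies in one cell, and therefore $\mathrm{width}(\mathcal A)\le\mathrm{width}(\mathcal T)$.

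Conversely, let $\sqsubset$ be a co-lex order of $\mathcal A$. Define a choice by taking a linear extension of $\sqsubset$ on each maximal set of twins. We claim that $x\sqsubset y$ implies $x<y$ within every cell. For twins, this holds by construction. For other pairs, Axiom 2 and induction on the depth give $\mathrm{pred}(x)\le\mathrm{pred}(y)$, as required. Every antichain of a cell under $<$ is thus an antichain of $\sqsubset$, and so $\mathrm{width}(\mathcal T)\le\mathrm{width}(\mathcal A)$. ∎

### 3.3 Amplifiers, guards and registers

Let $z_1,\dots,z_j$ be distinct elements of a cell, with $j\ge2$. A *round* adds a path of two cells. The first contains twins $z_i^0,z_i^1$ with predecessor $z_i$, for each $i$. List them as
$$z_1^0,\ z_1^1,\ z_2^0,\ z_2^1,\ \dots,\ z_j^0,\ z_j^1 .$$
The second cell has one element for every two consecutive entries of this list, with those two entries as its predecessors. In their natural order, these elements form a sequence of length $2j-1$.

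For $L\ge2$, the *amplifier of size $L$* on a pair $x,y$ starts from the sequence $x,y$ and performs $h=\lceil\log L\rceil$ rounds. Of the $2^h+1$ elements of the last cell we keep only the first $L$, and call them the *outputs*.

**Lemma 6.** The amplifier has degree at most 2. Each of its $2h$ cells has at most $2L$ elements and, under every choice, width at most $L$. Moreover:

1. If $x$ and $y$ are comparable, its twins can be ordered so that all its cells are chains.
2. If $x\parallel y$, its outputs form an antichain, however its twins are ordered.

*Proof.* Each round starts from $j\le 2^{h-1}+1\le L$ elements. Its first cell is a union of $j$ chains of size two, and its second cell has at most $L$ elements. This proves the bounds on size and width. The degree bound is immediate.

1. Suppose that $z_1,\dots,z_j$ is increasing, and choose $z_i^0<z_i^1$ for all $i$. The list of twins is then increasing, and hence so is the new sequence. The decreasing case is symmetric.
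2. Suppose that $z_1,\dots,z_j$ is an antichain. Entries of the list with different lower indices are then incomparable. Consider two distinct elements of the new sequence. Their predecessors cannot all lie in one pair $\{z_i^0,z_i^1\}$, so some predecessor of the first and some predecessor of the second have different lower indices. The two elements are incomparable by Observation 4.2. ∎

The pair of Observation 4.3 and the registers defined below are variants of the betweenness gadget and the "menorah" of Gibney and Thankachan [11].

We call the elements $x,y$ of Observation 4.3 the *test pair* of the triple $(u,v,w)$. A *guard of size $L$* on this triple is a new branch of the tree, consisting of a cell that holds only the test pair, followed by an amplifier of size $L$. The guard *passes* if $v$ lies between $u$ and $w$, and *fails* otherwise. By Lemma 6, the cells of a passing guard can all be made chains, whereas a failing guard ends in an antichain of size $L$.

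A *register of length $m$* is a chain with elements $c,v_1,\dots,v_m$ in which each *entry* $v_j$ is either above or below all of $c,v_1,\dots,v_{j-1}$. The *value* of $v_j$ is 1 in the first case and 0 in the second. The element $c$ is the *center*. The center together with any subsequence of the entries is again a register, with the same values.

To *expand* an element $c$ into a register of length $m$, we add a path of $m$ cells, one for each $j=m,\dots,1$. At step $j$, the current element $c$ becomes the predecessor of two twins named $c$ and $v_j$, and the entries created earlier are copied.

**Observation 7.**

1. Under every choice, the cells of an expansion are chains and the last one is a register. Every vector of values is obtained by some choice.
2. Let $i<j$. In a register, the middle element of $\{c,v_i,v_j\}$ is $v_i$ if the values of $v_i$ and $v_j$ are equal, and is $c$ otherwise.

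*Proof.*

1. All of $c,v_1,\dots,v_{j-1}$ descend from the twin of $v_j$ through single predecessors. By Observation 4.2, they all lie on the side of $v_j$ selected at step $j$.
2. The entry $v_j$ is an extreme of the three elements, and the values are equal exactly when $v_i$ and $v_j$ lie on the same side of $c$. ∎

Accordingly, the *triple of the equation* $v_i\oplus v_j=\gamma$ is $(c,v_i,v_j)$ if $\gamma=0$, and $(v_i,c,v_j)$ if $\gamma=1$. Its test pair is comparable if and only if the values satisfy the equation.

## 4 Hardness of co-lex sorting NFAs

In this section, we present three reductions. The first needs a single layer of amplifiers, but uses sets of three twins. The second has degree 2 and nests several layers. The third removes the need for a second letter.

### 4.1 Simple 1 versus $n^{1-\varepsilon}$ gap for 3-NFAs

Like the NP-hardness proofs of [11, 12], this reduction starts from not-all-equal satisfiability. Take an instance of monotone NAE-3SAT with $M$ triples, in which every variable occurs, and an integer $L\ge2$.

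Expand the root into a register with one entry per variable. For each triple $(x,y,z)$, add a child of this register. The child contains copies of $x,y,z$ and three twins $c_1,c_2,c_3$ whose predecessor is the center. Attach to it three guards of size $L$, on
$$(c_1,c_2,x),\qquad(c_2,c_3,y),\qquad(c_3,c_1,z).$$

**Lemma 8.** This cell tree has width 1 if the instance is satisfiable, and width at least $L$ otherwise.

*Proof.* Under every choice, all cells outside the guards are chains. Each of $x,y,z$ lies above all three twins if its value is 1, and below them otherwise. Hence the three guards of a triple all pass exactly when
$$c_1<c_2\iff x=1,\qquad c_2<c_3\iff y=1,\qquad c_3<c_1\iff z=1 .$$
These three comparisons form a cycle if $x=y=z$, and a linear order otherwise.

Given a satisfying assignment, we can therefore make all guards pass, and then make all their cells chains. If the instance is unsatisfiable, every choice makes some triple constant, and one of the guards of that triple fails. ∎

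The tree has degree 3 and consists of $O(M\log L)$ cells of size $O(M+L)$. Lemma 5 gives an automaton with $L\le n=O(M(M+L)\log L)$ states. For $L=M^{\lceil2/\varepsilon\rceil}$ we get $n=O(L^{1+\varepsilon/2}\log L)$, so that $L\ge n^{1-\varepsilon}$ for all large $M$. We obtain:

**Theorem 9.** For every $\varepsilon\in(0,1)$, given an acyclic $n$-state 3-NFA $\mathcal A$ over a binary alphabet, it is NP-hard to distinguish $\mathrm{width}(\mathcal A)=1$ from $\mathrm{width}(\mathcal A)\ge n^{1-\varepsilon}$.

A larger amplifier gives a sharper bound under a stronger assumption.

**Corollary 10.** There is a constant $C$ such that no polynomial-time algorithm distinguishes width 1 from width at least $n/(\log n)^C$ on these automata, unless 3-SAT on $N$ variables can be solved in time $2^{O(\sqrt N)}$.

*Proof.* A formula on $N$ variables has $O(N^3)$ distinct clauses, so it reduces to monotone NAE-3SAT with $M=N^{O(1)}$. Take $L=2^{\lceil\sqrt N\rceil}$. Then $n\le N^{O(1)}L=2^{O(\sqrt N)}$. Since $\log n\ge\sqrt N$, we have $L\ge n/(\log n)^C$ for a suitable constant $C$. ∎

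### 4.2 $n^{\varepsilon}$ versus $n^{1-\varepsilon}$ gap for 2-NFAs

By an *equation* we mean a constraint $x\oplus y=\gamma$ on two Boolean variables. A *$k$-clause* is a list of $k$ equations, possibly with repetitions. A set of $k$-clauses is *good* if some assignment violates at most one equation in each clause. It is *bad* if every assignment violates all $k$ equations of some clause.

The next lemma is an instance of the long-code argument for promise problems whose polymorphisms depend on few coordinates [3, 4]. We include the proof for completeness.

**Lemma 11.** For every fixed $k\ge2$, it is NP-hard to distinguish good sets of $k$-clauses from bad ones.

*Proof.* Apply Theorem 2 with $\eta=1/k$. For every vertex $w$ and every $x\in\{0,1\}^R$, introduce a variable $f_w(x)$. There are two kinds of clauses.

- Each of the following equations, repeated $k$ times, forms a clause. For every vertex $w$, take $f_w(0^R)\oplus f_w(1^R)=1$. For every edge $e=(u,w)$ and every $x$, take $f_w(x)\oplus f_u(x\circ\pi_e)=0$, where $(x\circ\pi_e)_i=x_{\pi_e(i)}$.
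- For every vertex $w$, all distinct $i_1,\dots,i_k\in[R]$, and all $x^1,\dots,x^k\in\{0,1\}^R$, there is a clause whose $j$-th equation is $f_w(x^j)\oplus f_w(y^j)=0$. Here $y^j$ is $x^j$ with bit $i_j$ flipped.

Since $R$ and $k$ are constants, the reduction is polynomial. If a labeling $\ell$ satisfies all edges, set $f_w(x)=x_{\ell(w)}$. All equations of the first kind then hold. An equation of the second kind is violated only if $i_j=\ell(w)$, which happens at most once per clause. So the set is good.

Now suppose that the set is not bad, and fix an assignment that satisfies at least one equation of each clause. Let $J_w$ be the set of coordinates on which the function $f_w$ depends. The clauses of the first kind give $J_w\neq\emptyset$, and also $J_w\subseteq\pi_e(J_u)$ for every edge $e=(u,w)$. Those of the second kind give $|J_w|<k$. Choose each label $\ell(w)$ uniformly and independently from $J_w$. Each edge $(u,w)$ is satisfied with probability at least $1/|J_u|>1/k$, so some labeling satisfies more than an $\eta$ fraction of the edges. ∎

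Fix $k\ge2$. Given a set of $M\ge1$ $k$-clauses and an integer $q\ge2$, we build a cell tree $\mathcal T$ of degree 2. It has one branch per clause, and along this branch every violated equation multiplies the width by $q$.

For the factors to multiply, each output of an amplifier must test the next equation on its own private register. The values in these registers are free choices, so we compare them with the previous values by means of guards. A guard of size $q^k$ for every register would roughly square the size of the tree. We therefore let the guards shrink as the number of registers grows, and tolerate a small fraction of incorrect registers.

**The main register.** Expand the root into a register with $2kM$ entries, one for each occurrence of a variable. The entries are listed clause by clause and equation by equation. For every two occurrences of the same variable, attach a guard of size $q^k$ on the triple of the equation stating that they are equal.

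**Stages.** For each clause, add a child $C_0$ of the main register, containing copies of the center and of the $2k$ entries of that clause. Below it we construct cells $C_1,\dots,C_k$, where $C_t$ is a disjoint union of $q^t$ registers of length $2(k-t)$. Such a register is *faithful* if its values agree with those that the main register gives to the occurrences in equations $t+1,\dots,k$ of the clause.

Stage $t$ leads from $C_{t-1}$ to $C_t$. On a single register $c,v_1,\dots,v_m$ of $C_{t-1}$, it acts as follows.

1. Add a cell with the test pair of the $t$-th equation of the clause, applied to $v_1$ and $v_2$.
2. Apply an amplifier of size $q$ to this pair.
3. Expand all $q$ outputs simultaneously, the $i$-th into a register $c^i,v^i_1,\dots,v^i_{m-2}$.

The entries $v_3,\dots,v_m$ are carried through these three steps. Let $Z$ be the last cell obtained.

4. For every $i\in[q]$ and $j\in[m-2]$, attach to $Z$ a guard on $(c^i,v^i_j,v_{j+2})$, of size
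$$L_t=4k^2q^{\,k-t+2}.$$
5. Add one more child of $Z$, containing copies of the $q$ new registers.

The stage is applied to all $q^{t-1}$ registers of $C_{t-1}$ *in parallel*. This means that corresponding cells of the different applications are united into one cell, with predecessors unchanged. In particular, there is one branch for each guard index $(i,j)$, and step 5 produces $C_t$. Every cell of the stage is thus divided into *parts*, one per register of $C_{t-1}$. The order within a part depends only on that register and on the twins of its own application.

Two parts or registers are *separated* if every element of one is incomparable with every element of the other. A family of parts or registers is *stacked* if it can be listed so that each member lies entirely below the next. By Observation 4.2, both properties pass from registers of $C_{t-1}$ to their parts in every cell of stage $t$.

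**Lemma 12.** Consider the application of stage $t$ to one register.

1. Guard $(i,j)$ passes if and only if $v^i_j$ has the same value as $v_{j+2}$.
2. If $v_1,v_2$ satisfy the equation, the twins of step 2 can be ordered so that the parts created in steps 1, 2, 3 and 5 are chains and the $q$ new registers are stacked. This holds whatever values the new registers receive.
3. If $v_1,v_2$ violate the equation, then under every choice these parts have width at most $q$, and the $q$ new registers are pairwise separated.

*Proof.* Call an element created in steps 1–3 *inner* if it is not a carried entry. Each carried entry starts above or below all of $c,v_1,v_2$, according to its value. By Observation 4.2, it remains on that side of all inner elements. In particular, $v_{j+2}$ is an extreme of the triple $(c^i,v^i_j,v_{j+2})$. The guard passes exactly when $v^i_j$ and $v_{j+2}$ lie on the same side of $c^i$, which proves (1).

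Each carried entry is comparable with all other elements of its part, so the width of the part is that of its inner elements. In step 3, the descendants of one output form a chain, and descendants of distinct outputs compare as those outputs do. Since the test pair is comparable exactly when the equation holds, (2) and (3) follow from Lemma 6. ∎

**Lemma 13.** If the set of clauses is good, then $\mathrm{width}(\mathcal T)\le q$. If it is bad, then $\mathrm{width}(\mathcal T)\ge q^k/2$.

*Proof.* (Good case) Store in the main register an assignment that violates at most one equation per clause, and make all other registers faithful. Then all guards pass. In every amplifier whose input pair is comparable, order the twins as in Lemma 6.1. All cells outside the clause branches are now chains.

Fix a clause, and let $t^*$ be the index of its violated equation, with $t^*=k+1$ if there is none. In a stage $t\ne t^*$, all parts are chains and each register produces a stacked family of new registers. By induction, for $t<t^*$ the registers of $C_t$ are stacked and the cells of stage $t$ are chains.

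In stage $t^*$, the parts of each cell are stacked and have width at most $q$, so the cell has width at most $q$. Grouping the new registers by their index $i\in[q]$ divides $C_{t^*}$ into $q$ stacked families. Each later stage turns a stacked family into a stacked family, and its parts are chains. Every later cell is therefore a union of $q$ chains.

(Bad case) Suppose that some choice has width less than $q^k/2$. Then no guard of the main register fails, so this register defines an assignment. Fix a clause all of whose equations are violated by it. We show by induction that $C_t$ contains a set $S_t$ of pairwise separated faithful registers with
$$|S_t|\ge q^t\left(1-\frac{t}{2k}\right).$$
For $t=0$, take the only register of $C_0$.

Let $t\ge1$, and call a register of $S_{t-1}$ *spoiled* if one of its guards in stage $t$ fails. We claim that at most $q^{t-1}/(2k)$ registers are spoiled. Otherwise, since there are at most $2kq$ guard indices, one index $(i,j)$ fails for more than $q^{t-2}/(4k^2)$ registers of $S_{t-1}$. In the last cell of that guard's branch, the parts of these registers are pairwise separated antichains of size $L_t$. Their union is an antichain of size greater than
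$$\frac{q^{t-2}}{4k^2}\cdot L_t=q^k,$$
a contradiction.

Let $S_t$ consist of the registers produced by the unspoiled members of $S_{t-1}$. They are faithful by Lemma 12.1. The members of $S_{t-1}$ are faithful and hence violate the $t$-th equation. So two registers of $S_t$ with the same origin are separated by Lemma 12.3, and two with different origins are separated because their origins are. Finally,
$$|S_t|\ge q\left(|S_{t-1}|-\frac{q^{t-1}}{2k}\right)\ge q^t\left(1-\frac t{2k}\right).$$

The centers of the registers in $S_k$ form an antichain of size at least $q^k/2$. This contradicts our assumption on the choice. ∎

It remains to bound the size of $\mathcal T$. The hidden constants below depend only on $k$. The main register and its guards use $O(M^2\log q)$ cells, and each clause uses $O(q\log q)$ cells. A guard cell of stage $t$ has at most $q^{t-1}\cdot2L_t=8k^2q^{k+1}$ elements. Every other cell has $O(M+q^k)$ elements, and $|C_k|=q^k$. Lemma 5 thus produces, in time polynomial in $M$ and $q$, a 2-NFA with
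$$q^k\le n\le \kappa M^3q^{k+3}\tag{1}$$
states, for an integer $\kappa\ge2$ depending only on $k$. Combining this bound with Lemmas 11 and 13, we obtain:

**Theorem 14.** For acyclic $n$-state 2-NFAs $\mathcal A$ over a binary alphabet, it is NP-hard to distinguish:

1. $\mathrm{width}(\mathcal A)\le2$ from $\mathrm{width}(\mathcal A)>p$, for every fixed $p\ge2$;
2. $\mathrm{width}(\mathcal A)\le n^\varepsilon$ from $\mathrm{width}(\mathcal A)\ge n^{1-\varepsilon}$, for every fixed $\varepsilon\in(0,1/2)$.

*Proof.* For the first claim, take $q=2$ and a constant $k$ with $2^{k-1}>p$.

For the second, take $k=\lceil5/\varepsilon\rceil$ and $q=\kappa M^3$. Then (1) gives $q^k\le n\le q^{k+4}$. Hence $q\le n^{1/k}\le n^\varepsilon$, and
$$q^k/2\ge q^{k-1}\ge n^{1-5/(k+4)}\ge n^{1-\varepsilon}.\qquad∎$$

Together with the known algorithms, this settles the recognition problem for all parameters. The hard cases with $p=1$ are due to [11, 12].

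**Corollary 15.** Fix $d,p\ge1$. Deciding whether a $d$-NFA has width at most $p$ takes polynomial time if $d=1$ or $(d,p)=(2,1)$. In all other cases it is NP-complete, even for acyclic automata over a binary alphabet.

*Proof.* The polynomial cases are proved in [9] and [1], respectively. By Dilworth's theorem, a co-lex order together with a partition into at most $p$ chains is a certificate, so the problem is in NP. Hardness follows from Theorem 9 for $d\ge3$, and from Theorem 14.1 for $d=2$ and $p\ge2$. ∎

### 4.3 $n^{\varepsilon}$ versus $n^{1-\varepsilon}$ gap for one-letter alphabets

The second letter was used only to let the cell tree branch. We can instead visit the branches one after another, carrying the cells that will be needed again. Call a cell *branching* if it has at least two children.

**Lemma 16.** Let $\mathcal T$ be a cell tree of degree at most 2, with $K$ cells of size at most $S$. Suppose that every root-to-leaf path contains at most $\beta$ branching cells. One can build in polynomial time a cell tree $\mathcal P$ that is a path, has degree at most 2, has at most $2K$ cells of size at most $(\beta+1)S$, and satisfies
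$$\mathrm{width}(\mathcal T)\le\mathrm{width}(\mathcal P)\le(\beta+1)\,\mathrm{width}(\mathcal T).$$

*Proof.* For each cell $C$ we define recursively a path $\mathcal P(C)$ that starts with $C$. If $C$ is a leaf, the path is $C$ alone. If $C$ has one child $D$, it is $C$ followed by $\mathcal P(D)$.

Suppose that $C$ has children $D_1,\dots,D_r$ with $r\ge2$. Start with $C$, regarded as the current *stored copy*. For $i=1,\dots,r$, first append a cell containing two copies $C',C''$ of the current stored copy. Then append $\mathcal P(D_i)$, letting $D_i$ take its predecessors in $C''$, and carry $C'$ along it as the stored copy.

Let $\mathcal P$ be the path obtained for the root. Its degree is at most 2, and it has at most one extra cell per edge of $\mathcal T$. By induction, each of its cells is a disjoint union of at most $\beta+1$ copies of cells of $\mathcal T$, and every cell of $\mathcal T$ occurs in this way.

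The only new twins pair an element of some $C'$ with its counterpart in $C''$, and their order affects no comparison within a single copy. A choice for $\mathcal P$ therefore restricts to a choice for $\mathcal T$, under which every cell has the same order as its copies. Every choice for $\mathcal T$ arises in this way. Both inequalities follow, because the width of a union is at least the width of each member and at most the sum of their widths. ∎

In the tree of Section 4.2, the only cells that can branch are the main register and the cell $Z$ of each stage. We may thus take $\beta=k+1$, and we conclude:

**Theorem 17.** For every $\varepsilon\in(0,1/2)$, given an acyclic $n$-state 2-NFA $\mathcal A$ over a one-letter alphabet, it is NP-hard to distinguish $\mathrm{width}(\mathcal A)\le n^\varepsilon$ from $\mathrm{width}(\mathcal A)\ge n^{1-\varepsilon}$.

*Proof.* Let $k=\lceil5/\varepsilon\rceil$, and apply Lemmas 16 and 5 to the tree of Section 4.2. The resulting automaton uses one letter and satisfies (1) with a larger constant $\kappa$, which we take to be at least $k+2$. Set $q=\kappa M^3$, so that $q^k\le n\le q^{k+4}$. A good set of clauses gives width at most $(k+2)q\le q^2\le n^{2/k}\le n^\varepsilon$. A bad set gives width at least $q^k/2\ge n^{1-\varepsilon}$, as in Theorem 14. ∎

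## References

[1] J. Alanko, G. D'Agostino, A. Policriti, N. Prezza. Regular languages meet prefix sorting. SODA 2020.

[2] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45(3), 1998.

[3] P. Austrin, V. Guruswami, J. Håstad. $(2+\varepsilon)$-Sat is NP-hard. *SIAM J. Comput.* 46(5), 2017.

[4] L. Barto, J. Bulín, A. Krokhin, J. Opršal. Algebraic approach to promise constraint satisfaction. *J. ACM* 68(4), 2021.

[5] R. Becker, M. Cáceres, D. Cenzato, S.-H. Kim, B. Kodric, F. Olivares, N. Prezza. Sorting finite automata via partition refinement. ESA 2023.

[6] R. Becker, S.-H. Kim, N. Prezza, C. Tosoni. Indexing finite-state automata using forward-stable partitions. arXiv:2406.02763, 2024.

[7] N. Cotumaccio. Graphs can be succinctly indexed for pattern matching in $O(|E|^2+|V|^{5/2})$ time. DCC 2022.

[8] N. Cotumaccio, G. D'Agostino, A. Policriti, N. Prezza. Co-lexicographically ordering automata and regular languages, Part I. *J. ACM* 70(4), 2023.

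[9] N. Cotumaccio, N. Prezza. On indexing and compressing finite automata. SODA 2021. arXiv:2007.07718.

[10] T. Gagie, G. Manzini, J. Sirén. Wheeler graphs: a framework for BWT-based data structures. *Theoret. Comput. Sci.* 698, 2017.

[11] D. Gibney, S. V. Thankachan. On the hardness and inapproximability of recognizing Wheeler graphs. ESA 2019.

[12] K. Hashimoto. Closing the complexity gap for Wheeler graph recognition on $d$-NFAs. arXiv:2611.11572, 2026.

[13] L. Lovász. Coverings and colorings of hypergraphs. Proc. 4th Southeastern Conference on Combinatorics, Graph Theory and Computing, 1973.

[14] R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27(3), 1998.
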